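\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Foam}{\mathbf{F}_N}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Kar}{\operatorname{Kar}}
\newcommand{\grk}{\operatorname{grk}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Indecomposable summands of Kekul\'e webs and the foams between them}
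\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the indecomposable summands of every Kekul\'e web in the $\GL_N$ foam category, for arbitrary boundary labels, over $\Z$ and over every field. This follows from a presentation by generators and relations of all foams between Kekul\'e webs. We also derive Morrison's Kekul\'e relations diagrammatically from the relations of Cautis, Kamnitzer and Morrison.
\end{abstract}

\maketitle

\section{Introduction}

The $\GL_N$ web category describes the intertwiners between tensor products of exterior powers of the vector representation of quantum $\GL_N$ and their duals. Morrison \cite{Mor} found linear relations, the Kekul\'e relations, among the webs that consist of one oriented polygon with legs attached. Cautis, Kamnitzer and Morrison \cite{CKM} then proved that relations with at most four boundary points already present the category. Their proof is indirect, and they remarked that they knew no diagrammatic derivation of the Kekul\'e relations beyond the smallest one \cite[Section 2.2]{CKM}.

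Webs are also the objects of the foam category defined by the evaluation formula of Robert and Wagner \cite{RW}, where one can ask for their indecomposable summands. Grlj, Khovanov, Wu and Zhang \cite{GKWZ} found these for the hexagon when $N=4,5$. Grlj, Lei and Wagner \cite{GLW} constructed idempotents on every Kekul\'e web and used them to categorify the Kekul\'e relations. Their main theorem concerns the $2m$-gons whose legs are labeled $1$ and alternate in direction. Apart from two degenerate cases, such a web is indecomposable exactly when $m\geq N$, and for $m<N$ their idempotents cut out indecomposable objects.

Three problems are left open in \cite{GLW}: indecomposability for a general boundary, the structure of the endomorphism algebras, and the diagrammatic derivation. This paper solves all three.

To state the main result, let $h=(h_t)$ be a cyclic sequence of integers with $\min h=0$ and $\max h\leq N$. Let $\Gamma_i$ be the web formed by an oriented cycle with edge labels $i+h_t$ and one leg at each vertex. It is nonzero for $0\leq i\leq l:=N-\max h$. Let $B$ be the sum of the labels of the incoming legs, and put $\delta=N-B$ and $\delta^+=\max(\delta,0)$.

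\begin{thm}
Work over $\Z$ or over any field. For every $N$ and $h$ there are objects $W_0,\dots,W_{l-\delta^+}$ of the Karoubi completion of the $\GL_N$ foam category with the following properties.
\begin{enumerate}
\item For $0\leq i\leq l$ we have $\Gamma_i\cong\bigoplus_u\qb{\delta^+}{i-u}W_u$.
\item The space $\Hom(W_u,W_v)$ vanishes in degrees below $|u-v|\,(|u-v|+|\delta|)$ and is free of rank one in that degree. In particular the $W_u$ are indecomposable, and no two of them are isomorphic up to a grading shift.
\item For $0\leq i\leq l$, the web $\Gamma_i$ is indecomposable if and only if $B\geq N$ or $i\in\{0,l\}$.
\end{enumerate}
\end{thm}

The objects $W_u$ and the isomorphism in (1) are those of \cite[Theorem 6.13]{GLW}. Our contribution is (2) and (3). The case $h=(0,1,\dots,0,1)$ contains the indecomposability results of \cite[Section 8]{GLW}.

We deduce the theorem from Theorem \ref{thm:presentation}, which describes all foams between the webs $\Gamma_i$. They are generated by decorations and by the insertion of a disc into the polygon. The usual relations for decorations, together with the anticommutation relations found in \cite{GLW}, form a complete set of relations. The diagrammatic derivation of the Kekul\'e relations is Theorem \ref{thm:derivation}. Both results rest on one move, which replaces a local maximum of $h$ by a local minimum.

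Some special cases and analogues were known earlier. For $\mathfrak{sl}_3$, polygons with at least six sides belong to Robert's family of indecomposable webs \cite{Rob}. The decomposition of squares goes back to Khovanov, Lauda, Mackaay and Sto\v si\'c \cite{KLMS}. Clifford algebra actions with decompositions of the shape (1) appear for Grassmannians of two-term complexes in the work of Jiang, Li and Zhao \cite{JLZ} and of Jiang and Zong \cite{JZ}. The background to Section \ref{sec:decorations} is described in Remark \ref{rmk:credit}.

{\bf Summary of results:} Sections \ref{sec:webs} and \ref{sec:foams} state the facts about webs and foams that we use. Section \ref{sec:kekule} recalls Kekul\'e webs and the facet insertion morphisms. Section \ref{sec:derivation} derives the Kekul\'e relations. Section \ref{sec:decorations} studies a family of commutative algebras and expresses the web pairings through them. Section \ref{sec:presentation} proves the presentation. Section \ref{sec:indecomposable} proves the main theorem and extends the decomposition to trees of polygons.

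\section{$\GL_N$ webs}\label{sec:webs}

Fix $N\geq1$. For $x\in\Z$ and $v\geq0$ put
\[
[x]=\frac{q^x-q^{-x}}{q-q^{-1}},\qquad [v]!=[1]\cdots[v],\qquad
\qb{x}{v}=\frac{[x][x-1]\cdots[x-v+1]}{[v]!},
\]
and let $\qb{x}{v}=0$ for $v<0$. The upper entry is allowed to be negative.

A web is a planar oriented trivalent graph with edge labels in $\{0,\dots,N\}$ that satisfy the flow condition at each vertex. Edges labeled $0$ may be erased, and a diagram with a label outside this range is zero. Write $E^{(a)}1_{(k,k')}$ for the ladder with two uprights and one rung that takes the labels $(k,k')$ to $(k+a,k'-a)$. The rung $F^{(a)}$ points the other way. We use the following relations of \cite[Section 2.2]{CKM}, with their mirror images and orientation reversals.
\begin{itemize}
\item \emph{Associativity} of merges and of splits.
\item \emph{Digon removal.} On an edge labeled $a$, a digon with parallel sides labeled $b$ and $a-b$ equals $\qb{a}{b}$ times the edge. A digon whose sides, labeled $b$ and $a+b$, form an oriented cycle equals $\qb{N-a}{b}$ times the edge. For $a=0$ this evaluates a circle.
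\item The \emph{square switch}
\begin{equation}\label{eq:switch}
F^{(b)}E^{(a)}1_{(k,k')}=\sum_{v=0}^{\min(a,b)}\qb{k'-k+b-a}{v}E^{(a-v)}F^{(b-v)}1_{(k,k')}.
\end{equation}
\end{itemize}
The first two give $E^a=[a]!\,E^{(a)}$ and $F^a=[a]!\,F^{(a)}$. By \cite[Theorem 3.3.1]{CKM}, every endomorphism of a single edge is a scalar.

A closed web $W$ evaluates to its Murakami--Ohtsuki--Yamada polynomial $\langle W\rangle$. If $W$ and $W'$ have the same boundary, $\overline WW'$ is the closed web obtained by gluing $W'$ to the reflection of $W$ with reversed orientations.

\begin{proposition}[\cite{Wu}]\label{prop:reverse}
The evaluation of a closed web does not change if an oriented simple cycle is reversed and each label $k$ on it is replaced by $N-k$.
\end{proposition}

\section{$\GL_N$ foams and their evaluation}\label{sec:foams}

We use the foams of \cite{RW}; see also \cite[Section 3]{GLW}. Let $\Bbbk$ be $\Z$ or a field, and put
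\[
R=\Bbbk[x_1,\dots,x_N]^{S_N},\qquad P(z)=\prod_{c=1}^N(z-x_c),\qquad \deg x_c=\deg z=2.
\]
Let $K$ be the fraction field of $\Bbbk[x_1,\dots,x_N]$. Finitely generated graded projective $R$-modules are free, and $\grk$ denotes their graded rank.

A facet labeled $k$ may be decorated by a symmetric polynomial in $k$ variables. A \emph{coloring} assigns to it a set of $k$ \emph{pigments} from $\{1,\dots,N\}$, so that along each binding the color of the thick facet is the disjoint union of the other two. For a closed colored foam $F$, let $F_c$ be the surface formed by the facets containing $c$, and $F_{cd}$ the surface formed by those containing exactly one of $c,d$. Then
\begin{equation}\label{eq:euler}
\chi(F_{cd})=\chi(F_c)+\chi(F_d)-2\chi(F_c\cap F_d).
\end{equation}
A boundary circle of the oriented surface $F_c\cap F_d$ is positive or negative according to the side on which the smaller pigment leaves that surface. Let $\theta^+$ be the number of positive circles, summed over all pairs $c<d$. The evaluation is
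\begin{equation}\label{eq:evaluation}
\langle F\rangle=\sum_{\text{colorings}}(-1)^{\theta^++\sum_c c\chi(F_c)/2}\,
\frac{\prod(\text{decorations evaluated at the colors})}{\prod_{c<d}(x_c-x_d)^{\chi(F_{cd})/2}}.
\end{equation}

The category $\Foam$ has as objects the webs with a given boundary. For $\Bbbk=\Z$, its morphisms are $R$-linear combinations of foams, modulo those all of whose closures evaluate to zero. For a field $\Bbbk$ we extend scalars from $\Z$. We write $\Hom$ for the graded module of morphisms of all degrees. The category $\Kar(\Foam)$ is obtained by adjoining grading shifts, finite direct sums and images of degree zero idempotents.

\begin{theorem}[{\cite[Section 3]{RW}}]\label{thm:RW}
Let $W,W'$ be webs with the same boundary, labeled $a_1,\dots,a_n$. Then $\Hom(W,W')$ is a free $R$-module and
\[
\grk\Hom(W,W')=q^{\frac12\sum_ta_t(N-a_t)}\langle\overline WW'\rangle .
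\]
\end{theorem}

For a facet $f$ labeled $k$, let $C_f(z)=z^k-e_1z^{k-1}+\dots+(-1)^ke_k$, where the elementary symmetric polynomials are decorations on $f$. Then
\begin{equation}\label{eq:dots}
C_f\mid P,\qquad C_{f}=C_{f'}C_{f''}\quad\text{if $f'$ and $f''$ merge into $f$},
\end{equation}
because these hold for each coloring. Here and below, divisibility by a monic polynomial means that the coefficients of the remainder vanish.

\section{Kekul\'e webs and facet insertions}\label{sec:kekule}

\begin{definition}
A \emph{profile} is a cyclic sequence of integers $h=(h_t)_{t\in\Z/n}$. For $i\in\Z$, the \emph{Kekul\'e web} $\Gamma_i=\Gamma_i(h)$ is a counterclockwise cycle with edge labels $i+h_t$, together with a leg from each vertex to the boundary. The leg between the edges $t-1$ and $t$ has label $a_t=|h_t-h_{t-1}|$. It is incoming if $h_t>h_{t-1}$ and outgoing if $h_t<h_{t-1}$; a leg labeled $0$ may be given either direction. Put
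\[
B=\tfrac12\sum_ta_t,\qquad \delta=N-B,\qquad \Delta_M(h)=\tfrac12\sum_ta_t(M-a_t).
\]
\end{definition}

These are the webs of \cite[Definition 4.1]{GLW}. There $\min h=0$, and our $B$ and $\delta$ are written $|B|$ and $r+1$.

\begin{example}\label{eg:hexagon}
Our running example is the hexagon $h=(0,1,0,1,0,1)$, for which $B=3$ and $\delta=N-3$.
\end{example}

Let $C_t(z)$ be the polynomial $C_f$ of the facet over the edge $t$ in the identity foam of $\Gamma_i$. Let $L(z)$ be the product of the polynomials of the outgoing legs. Define endomorphisms $\eta_v$ of degree $2v$ by
\begin{equation}\label{eq:eta}
L=\prod_{h_t<h_{t-1}}C_{t-1}/C_t,\qquad \sum_{v}\eta_vz^{-v}=z^{\delta}L(z)/P(z).
\end{equation}
Thus $\eta_0=1$ and $\eta_v=0$ for $v<0$.

The \emph{simple facet insertion} $F_i^{i\pm1}\colon\Gamma_i\to\Gamma_{i\pm1}$ is the cylinder over the underlying graph, with a horizontal disc labeled $1$ glued into the polygon. It has degree $1-\delta$ \cite[Definition 4.5 and Lemma 4.9]{GLW}. For $s\geq0$ put
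\[
\psi_s=F_i^{i+1}(x^s),\qquad \psi_s^*=\epsilon F_i^{i-1}(x^s),
\]
where $x^s$ decorates the disc and $\epsilon$ is the sign in the next proposition. Both have degree $2s+1-\delta$. We omit $i$ from the notation. The facets over the legs run from bottom to top, so the $\eta_v$ commute with $\psi_s$ and $\psi_s^*$. By \eqref{eq:dots},
\begin{equation}\label{eq:migration}
C_t(z)\,\psi_s=(z\psi_s-\psi_{s+1})\,C_t(z),\qquad
\psi_s^*\,C_t(z)=C_t(z)\,(z\psi_s^*-\psi_{s+1}^*).
\end{equation}

The following relations are due to Grlj, Lei and Wagner. We include their argument in short form, because we need it for both signs of $\delta$.

\begin{proposition}[{\cite[Theorem 5.3 and Corollary 5.6]{GLW}}]\label{prop:clifford}
There is a sign $\epsilon$, depending only on $B$, such that for all $s,s'\geq0$
\begin{gather}
\psi_s\psi_{s'}+\psi_{s'}\psi_s=0,\quad \psi_s\psi_s=0,\qquad
\psi^*_s\psi^*_{s'}+\psi^*_{s'}\psi^*_s=0,\quad \psi^*_s\psi^*_s=0,\label{eq:exterior}\\
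\psi_s^*\psi_{s'}+\psi_{s'}\psi_s^*=\eta_{s+s'+1-\delta}.\label{eq:clifford}
\end{gather}
\end{proposition}

\begin{proof}
Close the foams, and fix a coloring outside the cylinder. Let $b_c$ be the number of outgoing legs carrying the pigment $c$, so that $L=\prod_c(z-x_c)^{b_c}$. A disc can carry $d$ only if $b_d=0$.

Suppose first that the two discs carry different pigments $d,d'$, and exchange their heights. In \eqref{eq:evaluation} this affects only the intersection $F_d\cap F_{d'}$. For discs of the same kind, one of its boundary circles changes sign. For discs of opposite kinds, it gains or loses an annulus with one positive and one negative boundary circle. In both cases the two terms cancel. This proves \eqref{eq:exterior}.

In \eqref{eq:clifford} there remain the colorings in which both discs carry the same pigment $d$. They exist only if the top and bottom webs are colored alike, and then each $d$ with $b_d=0$ occurs in exactly one of the two products. Compare such a coloring with that of the identity foam. The number $\chi(F_d)$ increases by $2$. For $c\neq d$, the number $\chi(F_c\cap F_d)$ increases by $b_c$, so $\chi(F_{cd})$ increases by $2-2b_c$ by \eqref{eq:euler}. Since $F_c\cap F_d$ is orientable, its number of boundary circles changes by $b_c$ modulo $2$. Along every such circle in the cylinder, $d$ leaves on the inner side. Hence $\theta^+$ changes modulo $2$ by $\sum_{c>d}b_c$, or by $\sum_{c<d}b_c$ with the opposite convention for positive circles. Without the decorations on the discs, the ratio of the two terms is therefore
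\[
\epsilon\prod_{c\neq d}(x_d-x_c)^{b_c-1}=\epsilon\,L(x_d)/P'(x_d),
\]
where $\epsilon=(-1)^{B+1}$ or $\epsilon=-1$, respectively. As $L(x_d)=0$ when $b_d>0$, we may sum over all $d$. By the residue theorem,
\begin{equation}\label{eq:residue}
\sum_{d=1}^Nx_d^{s+s'}L(x_d)/P'(x_d)=\eta_{s+s'+1-\delta}.\qedhere
\end{equation}
\end{proof}

\section{Diagrammatic derivation of the Kekul\'e relations}\label{sec:derivation}

In this section $\Gamma_i$ is regarded as a morphism of the web category. Suppose that $\min h=0$ and $\delta\geq1$, and let $l=N-\max h$. In the indexing of \cite[Lemma 4.11]{GLW}, Morrison's relations are
\begin{equation}\label{eq:kekule}
\sum_{i=0}^l(-1)^i\qb{i}{s}\qb{l-i}{\delta-1-s}\Gamma_i=0,\qquad 0\leq s<\delta.
\end{equation}

For $m\geq0$, let $\Pi_m$ be the $\C(q)$-span of the functions $i\mapsto q^{i(m-2s)}$ on $\Z$, where $0\leq s\leq m$. This space is invariant under translation, and $\Pi_m\Pi_{m'}\subseteq\Pi_{m+m'}$. The function $i\mapsto[x\pm i]$ lies in $\Pi_1$, so $i\mapsto\qb{x\pm i}{v}$ lies in $\Pi_v$. Thus \eqref{eq:kekule} is a case of the following statement.

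\begin{theorem}\label{thm:derivation}
Let $h$ be any profile with $\delta\geq1$, and let $f\in\Pi_{\delta-1}$. Then
\[
\sum_{i\in\Z}(-1)^if(i)\,\Gamma_i(h)=0
\]
follows from associativity, digon removal and the square switch.
\end{theorem}

\begin{proof}
Read the legs along the cycle, starting from a fixed edge. We use induction on the number of pairs in which an incoming leg precedes an outgoing one.

If there is no such pair, associativity collects the outgoing legs into one edge labeled $B$, and likewise the incoming legs. The cycle becomes a digon with sides $k$ and $k+B$, where $k=i+\min h$. Removing it gives $\Gamma_i=\qb{\delta}{k}T$ for all $i\in\Z$, with a tree $T$ independent of $i$. By the quantum binomial theorem,
\[
\sum_k(-1)^kq^{k(\delta-1-2s)}\qb{\delta}{k}=\prod_{v=0}^{\delta-1}\bigl(1-q^{2(\delta-1-s-v)}\bigr)=0
\qquad(0\leq s<\delta).
\]
This settles the first case.

Otherwise some incoming leg, labeled $a$, is immediately followed by an outgoing leg, labeled $b$. Let $t$ be the edge between them, and put $k=i+h_{t-1}$. Near this edge the web is the ladder $F^{(b)}E^{(a)}1_{(k,a)}$, whose second upright has the labels $a,0,b$. Equation \eqref{eq:switch} reads
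\[
\begin{tikzpicture}[>=stealth,baseline=-3,font=\small]
\draw[very thick,->] (0,-1.3) node[below]{$k$} -- (0,1.3) node[above]{$k+a-b$};
\draw[->] (1.4,-1.3) node[below]{$a$} -- (0,-0.5);
\draw[->] (0,0.5) -- (1.4,1.3) node[above]{$b$};
\node[left] at (0,0) {$k+a$};
\end{tikzpicture}
\quad=\quad\sum_{v=0}^{\min(a,b)}\qb{b-k}{v}\
\begin{tikzpicture}[>=stealth,baseline=-3,font=\small]
\draw[very thick,->] (0,-1.3) node[below]{$k$} -- (0,1.3) node[above]{$k+a-b$};
\draw[->] (1.8,-1.3) node[below]{$a$} -- (1.8,1.3) node[above]{$b$};
\draw[->] (0,-0.6) -- node[below]{$b-v$} (1.8,-0.4);
\draw[->] (1.8,0.4) -- node[above]{$a-v$} (0,0.6);
\node[left] at (0,0) {$k-b+v$};
\end{tikzpicture}
\]
where the cycle is drawn thick. Let $h^v$ be obtained from $h$ by replacing $h_t$ with $h_{t-1}-b+v$. Let $H_v$ be the web formed by the right upright and the two rungs. It lies outside the cycle and does not depend on $i$. Hence
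\[
\sum_i(-1)^if(i)\,\Gamma_i(h)=\sum_vH_v\circ\sum_i(-1)^if(i)\qb{b-h_{t-1}-i}{v}\Gamma_i(h^v).
\]
The profile $h^v$ has parameter $\delta+v$, and the new coefficient function lies in $\Pi_{\delta+v-1}$. In $h^v$ the outgoing leg $b-v$ precedes the incoming leg $a-v$, so there is one pair fewer. Each inner sum vanishes by induction.
\end{proof}

\begin{example}
For the hexagon with $N\geq4$, three square switches, together with associativity and digon removal, give
\[
\Gamma_i=\qb{N-3}{i-2}T_1+[2-i]\qb{N-2}{i-1}T_2+[1-i]\qb{N-2}{i-1}T_3+[1-i]^2\qb{N-1}{i}T_4
\]
with webs $T_1,\dots,T_4$ independent of $i$. For $N=4$ the alternating sum is $(1+[3]-[2]^2)T_4=0$, which is the benzene relation.
\end{example}

\section{Decoration algebras and web pairings}\label{sec:decorations}

In this section we introduce the commutative algebras from which the spaces $\Hom(\Gamma_i,\Gamma_j)$ will be built. We show that they are free over $R$ and compare their ranks with $\langle\overline{\Gamma_i}\Gamma_j\rangle$.

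\subsection{The algebras $D_{\alpha,\beta}(k)$}

\begin{definition}\label{def:D}
Let $k$ be a profile, let $\alpha,\beta\geq0$, and put $M=N-\alpha-\beta$. If $0\leq k_t\leq M$ for all $t$, let $D_{\alpha,\beta}(k)$ be the commutative $R$-algebra generated by the coefficients of monic polynomials $X$, $Y$, $C_t$ of degrees $\alpha$, $\beta$, $k_t$, subject to these conditions for all $t$:
\begin{enumerate}
\item[(a)] of $C_{t-1}$ and $C_t$, the one of smaller degree divides the other;
\item[(b)] $XYC_t$ divides $P$.
\end{enumerate}
Otherwise put $D_{\alpha,\beta}(k)=0$. The grading makes these polynomials homogeneous. For a fixed profile $h$ we abbreviate $D_i=D_{0,0}(i+h)$.
\end{definition}

If $k_{t-1}=k_t$, then (a) says $C_{t-1}=C_t$, so repeated entries may be deleted. For a constant profile with value $0\leq p\leq M$ we obtain the free $R$-module
\begin{equation}\label{eq:flag}
D_{\alpha,\beta}(p)=\Bbbk[x_1,\dots,x_N]^{S_\alpha\times S_\beta\times S_p\times S_{M-p}}.
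\end{equation}

Let $k^{\mathrm{thin}}$ be obtained from $k$ by deleting repetitions and breaking each step into steps $\pm1$. We call $k$ \emph{thin} if $k=k^{\mathrm{thin}}$. A nonconstant thin profile contains a \emph{peak}, that is, consecutive entries $\kappa,\kappa+1,\kappa$. Given a peak, let $k^\vee$ be obtained by replacing it with $\kappa,\kappa-1,\kappa$, and $k^\flat$ by replacing it with the single entry $\kappa$.

\begin{lemma}\label{lem:peak}
Suppose that $0\leq\kappa\leq M$, and write $D^\flat=D_{\alpha,\beta}(k^\flat)$. There are a graded $R$-module $J$ and exact sequences
\begin{gather*}
0\to J\to D_{\alpha,\beta}(k)\to\bigoplus_{0\leq v<M-\kappa}q^{2v}D^\flat\to0,\\
0\to J\to D_{\alpha,\beta}(k^\vee)\to\bigoplus_{0\leq v<\kappa}q^{2v}D^\flat\to0.
\end{gather*}
\end{lemma}

\begin{proof}
Define $A$ as in Definition \ref{def:D}, omitting the polynomial of the middle entry and the conditions that involve it. Let $C,C'\in A[z]$ be its two neighbors. They have degree $\kappa$ and divide $Q=P/(XY)$. Expand
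\[
C'/C=1+\sum_{v\geq0}u_vz^{-v-1},\qquad\text{and put}\qquad
\widetilde A=A[x]/(u_{v+1}-xu_v:v\geq0).
\]
For elements $x,y$ of an $A$-algebra, the equation $(z-y)C=(z-x)C'$ is equivalent to $u_v=(x-y)x^v$ for all $v$. So $\widetilde A$ is the universal $A$-algebra with a solution of this equation, and $y=x-u_0$.

A monic common multiple of $C$ and $C'$ of degree $\kappa+1$ is the same as such a solution. The multiple $(z-x)C'$ divides $Q$ exactly when $x$ is a root of $Q/C'$. A monic common divisor of degree $\kappa-1$ is the same as a solution with $C(x)=0$, the divisor being $C/(z-x)$. Thus
\[
D_{\alpha,\beta}(k)=\widetilde A/\bigl((Q/C')(x)\bigr),\qquad
D_{\alpha,\beta}(k^\vee)=\widetilde A/\bigl(C(x)\bigr).
\]
This includes the cases $\kappa=M$ and $\kappa=0$, where the polynomial in question is $1$.

Let $J=u_0\widetilde A$. This ideal contains every $u_v$, so $\widetilde A/J=D^\flat[x]$. Let $H$ be either $Q/C'$ or $C$. Then $H\cdot C'/C$ is a polynomial in $z$, and its coefficient of $z^{-1}$ gives $u_0H(x)=0$ in $\widetilde A$. Hence $JH(x)=0$. If $gH(x)\in J$, then $g\in J$, because a monic polynomial is not a zero divisor in $D^\flat[x]$. It follows that $gH(x)=0$. Therefore $J\cap(H(x))=0$, and
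\[
0\to J\to\widetilde A/(H(x))\to D^\flat[x]/(H(x))\to0
\]
is exact. The last term is free over $D^\flat$ on the $x^v$ with $0\leq v<\deg H$.
\end{proof}

\begin{proposition}\label{prop:free}
Each $D_{\alpha,\beta}(k)$ is a free $R$-module of finite rank. The Laurent polynomials $\rho_{\alpha,\beta}(k)=q^{-\Delta_M(k)}\grk D_{\alpha,\beta}(k)$ satisfy
\begin{align}
\rho_{\alpha,\beta}(k^{\mathrm{thin}})&=\prod_t[a_t]!\cdot\rho_{\alpha,\beta}(k),\label{eq:rec1}\\
\rho_{\alpha,\beta}(k)&=\rho_{\alpha,\beta}(k^\vee)+[M-2\kappa]\,\rho_{\alpha,\beta}(k^\flat)
\quad\text{at a peak }\kappa,\kappa+1,\kappa.\label{eq:rec2}
\end{align}
\end{proposition}

\begin{proof}
For thin profiles we use induction on $B$ and, for fixed $B$, on $\sum_tk_t$. This is legitimate because a negative entry makes the algebra zero. Constant profiles are covered by \eqref{eq:flag}. Otherwise choose a peak. If $\kappa\notin[0,M]$, the algebras of $k$, $k^\vee$ and $k^\flat$ all vanish. If $\kappa\in[0,M]$, those of $k^\vee$ and $k^\flat$ are free of finite rank by induction. Both sequences of Lemma \ref{lem:peak} then split. The second shows that $J$ is free of finite rank, and the first shows the same for $D_{\alpha,\beta}(k)$. Subtracting graded ranks gives
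\[
\grk D_{\alpha,\beta}(k)-\grk D_{\alpha,\beta}(k^\vee)=q^{M-1}[M-2\kappa]\grk D^\flat .
\]
This is \eqref{eq:rec2}, since $\Delta_M(k)=\Delta_M(k^\vee)=\Delta_M(k^\flat)+M-1$.

For general $k$, the algebra $D_{\alpha,\beta}(k^{\mathrm{thin}})$ is obtained from $D_{\alpha,\beta}(k)$ by universally factoring each quotient $(C_t/C_{t-1})^{\pm1}$ into ordered linear factors. It is therefore free over $D_{\alpha,\beta}(k)$, of graded rank $\prod_tq^{a_t(a_t-1)/2}[a_t]!$. So $D_{\alpha,\beta}(k)$ is a direct summand of a free $R$-module of finite rank, and is free. Equation \eqref{eq:rec1} follows from $\Delta_M(k^{\mathrm{thin}})-\Delta_M(k)=\sum_ta_t(a_t-1)/2$.
\end{proof}

A \emph{coloring} of $D_{\alpha,\beta}(k)$ is a family $\gamma=(S,T,(A_t)_t)$ of sets of pigments, of sizes $\alpha,\beta,k_t$, such that consecutive $A_t$ are nested and $S,T,A_t$ are pairwise disjoint for each $t$. Taking the corresponding variables $x_c$ as the roots of $X,Y,C_t$ defines a homomorphism $f\mapsto f(\gamma)$ from $D_{\alpha,\beta}(k)$ to $K$.

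\begin{corollary}\label{cor:separate}
If $f\in D_{\alpha,\beta}(k)$ is nonzero, then $f(\gamma)\neq0$ for some coloring $\gamma$.
\end{corollary}

\begin{proof}
By freeness, $f$ is nonzero in $D_{\alpha,\beta}(k)\otimes_RK$. The universal $K$-algebra with a monic divisor of $P$ of degree $m$ has dimension $\binom Nm$ and that many $K$-points, so it is a product of copies of $K$. Our algebra is a quotient of a tensor product of such algebras. It is thus a product of copies of $K$ indexed by its $K$-points, and these are the colorings.
\end{proof}

\begin{remark}\label{rmk:credit}
Lemma \ref{lem:peak} is an elementary form of the $\mathfrak{sl}_2$ commutation relation on the equivariant cohomology of Grassmannians \cite{Lau}. The algebras $D_i$ are zeroth Hochschild homologies of singular Bott--Samelson bimodules; for the freeness of Hochschild homology in the nonsingular case over $\mathbb Q$, see \cite{Ras}. Reducing closed ladders to circles by square switches is the annular evaluation of \cite{QR}. None of these results is used in our proofs.
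\end{remark}

\subsection{Web pairings}

As in \cite[Section 8]{GLW}, we turn $\overline{\Gamma_i}\Gamma_j$ into a closed ladder by reversing one of its cycles.

\begin{proposition}\label{prop:pairing}
For every profile $h$ and all $i,j\in\Z$,
\[
\grk\Hom(\Gamma_i,\Gamma_j)=\sum_{\substack{\alpha,\beta\geq0\\ i-\alpha=j-\beta}}
q^{\alpha(\alpha-\delta)+\beta(\beta-\delta)}\grk D_{\alpha,\beta}(i-\alpha+h).
\]
\end{proposition}

\begin{proof}
Write $p=i-\alpha=j-\beta$. We have $\Delta_N(h)-\Delta_M(h)=B(\alpha+\beta)$. By Theorem \ref{thm:RW}, the claim is therefore equivalent to
\begin{equation}\label{eq:pairing}
\langle\overline{\Gamma_i}\Gamma_j\rangle=\sum_{i-\alpha=j-\beta}q^{-\alpha(N-\alpha)-\beta(N-\beta)}\rho_{\alpha,\beta}(p+h).
\end{equation}
Fix $i,j$ and regard both sides as functions of $h$. Both vanish if some $i+h_t$ is negative.

By Proposition \ref{prop:reverse}, the left side evaluates the closed ladder whose uprights have labels $(j+h_t,N-i-h_t)$. Passing to $h^{\mathrm{thin}}$ multiplies it by $\prod_t[a_t]!$. At a peak $\kappa,\kappa+1,\kappa$ of $h$, Equation \eqref{eq:switch} shows that its value at $h$ is its value at $h^\vee$ plus $[N-i-j-2\kappa]$ times its value at $h^\flat$. The right side obeys the same two rules, by \eqref{eq:rec1}, \eqref{eq:rec2} and the identity
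\[
M-2(p+\kappa)=N-i-j-2\kappa .
\]
The induction in the proof of Proposition \ref{prop:free} now reduces \eqref{eq:pairing} to constant $h$.

After shifting $i$ and $j$ we may take $h=0$. Both sides vanish unless $0\leq i,j\leq N$, and then the left side is $\qb Ni\qb Nj$. Put $p'=M-p$. By \eqref{eq:flag}, the right side is
\[
\sum q^{pp'-\alpha\beta}\frac{[N]!}{[\alpha]!\,[\beta]!\,[p]!\,[p']!}
=\qb Ni\sum_{p+\beta=j}q^{p(N-i)-i\beta}\qb ip\qb{N-i}{\beta}.
\]
The last sum equals $\qb Nj$ by the quantum Vandermonde identity.
\end{proof}

\section{A presentation of the foams between Kekul\'e webs}\label{sec:presentation}

Fix a profile $h$. In this section we prove that the relations of Section \ref{sec:kekule} are complete.

\begin{definition}\label{def:K}
Let $\K$ be the graded $R$-linear category with objects $i\in\Z$ generated by
\begin{itemize}
\item an $R$-algebra homomorphism $D_i\to\K(i,i)$ for each $i$, whose values we call decorations, and
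\item morphisms $\psi_s\colon i\to i+1$ and $\psi_s^*\colon i\to i-1$ of degree $2s+1-\delta$, for $s\geq0$,
\end{itemize}
subject to \eqref{eq:migration}, \eqref{eq:exterior} and \eqref{eq:clifford}. Here $\eta_v\in D_i$ is defined by \eqref{eq:eta}, and the object $i$ is zero when $D_i=0$.
\end{definition}

By \eqref{eq:dots} and Proposition \ref{prop:clifford}, there is a functor $\Phi\colon\K\to\Foam$ with $\Phi(i)=\Gamma_i$.

\begin{theorem}\label{thm:presentation}
The functor $\Phi$ is fully faithful. The $R$-module $\Hom(\Gamma_i,\Gamma_j)$ is spanned by the foams
\begin{equation}\label{eq:normal}
\psi_{s_1}\cdots\psi_{s_\beta}\;g\;\psi^*_{s'_1}\cdots\psi^*_{s'_\alpha},\qquad
s_1<\dots<s_\beta,\quad s'_1<\dots<s'_\alpha,
\end{equation}
with $i-\alpha=j-\beta$ and $g\in D_{i-\alpha}$. Its filtration by the number of insertions has subquotients
\[
q^{\alpha(\alpha-\delta)+\beta(\beta-\delta)}D_{\alpha,\beta}(i-\alpha+h).
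\]
\end{theorem}

The proof uses two lemmas. The first bounds $\K(i,j)$ from above using the relations. The second bounds its image from below using the foam evaluation.

Fix $i,j$. Let $\K_{\leq\beta}\subseteq\K(i,j)$ be spanned by the words in the generators that contain at most $\beta$ letters $\psi$, and put $\K_{<\beta}=\K_{\leq\beta-1}$. A word with $\beta$ letters $\psi$ has $\alpha=\beta+i-j$ letters $\psi^*$. Fix such $\alpha,\beta\geq0$ and put $p=i-\alpha$.

For a monic polynomial $C$, write $\widehat C=z^{-\deg C}C$. Let $\Lambda$ be the polynomial ring over $R$ in the coefficients of power series $\widehat C_t=1+\sum_{v\geq1}c_{t,v}z^{-v}$. It surjects onto each $D_i$. Introduce variables $\xi_1,\dots,\xi_\alpha,y_1,\dots,y_\beta$, and put $X=\prod(z-\xi_m)$ and $Y=\prod(z-y_m)$. Let $\Sigma$ be the ring of $S_\alpha\times S_\beta$-invariants in $\Lambda[\xi,y]$. Then $D_{\alpha,\beta}(p+h)$ is the quotient of $\Sigma$ by the coefficients of $z^{-v}$ in
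\begin{enumerate}
\item[(a$'$)] $\widehat C_t$ for $v>p+h_t$, and $(\widehat C_t/\widehat C_{t-1})^{\pm1}$ for $v>a_t$, with the sign $+$ for an incoming leg;
\item[(b$'$)] $\widehat P/(\widehat X\widehat Y\widehat C_t)$ for $v>N-(p+\alpha+\beta+h_t)$.
\end{enumerate}
If one of these bounds is negative, the list contains the constant term $1$ and the quotient is zero, as it should be.

Define $R$-linear maps $\Theta\colon\Lambda[\xi,y]\to\K_{\leq\beta}$ and $\vartheta\colon\Sigma\to\K_{\leq\beta}$ by
\begin{gather*}
\Theta\bigl(g\,y_1^{s_1}\cdots y_\beta^{s_\beta}\,\xi_1^{s'_1}\cdots\xi_\alpha^{s'_\alpha}\bigr)
=\psi_{s_1}\cdots\psi_{s_\beta}\,g\,\psi^*_{s'_1}\cdots\psi^*_{s'_\alpha}\qquad(g\in\Lambda),\\
\vartheta(f)=\Theta(f\mu),\qquad \mu=\prod_my_m^{m-1}\prod_m\xi_m^{m-1}.
\end{gather*}
The map $\vartheta$ raises degrees by $\alpha(\alpha-\delta)+\beta(\beta-\delta)$.

\begin{lemma}\label{lem:upper}
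The maps $\vartheta$ and $\Theta$ have the same image, and $\vartheta$ induces a surjection $D_{\alpha,\beta}(p+h)\to\K_{\leq\beta}/\K_{<\beta}$.
\end{lemma}

\begin{proof}
Let $\Alt=\sum_\sigma\operatorname{sgn}(\sigma)\sigma$, summed over $S_\alpha\times S_\beta$. Its kernel on $\Lambda[\xi,y]$ is spanned over $\Lambda$ by the monomials with a repeated exponent in $\xi$ or in $y$, and by the differences $\nu-\operatorname{sgn}(\sigma)\sigma\nu$ for monomials $\nu$. By \eqref{eq:exterior}, $\Theta$ vanishes on this kernel. The bialternant formula for Schur polynomials shows that each $\Alt(g)$ equals $f\Alt(\mu)=\Alt(f\mu)$ for some $f\in\Sigma$. Then $\Theta(g)=\vartheta(f)$, which proves the first claim.

Write $\Theta(f)=\Psi f\Psi^*$. In this notation the exponents of $y$ in a monomial of $f$ give the indices of the letters of $\Psi$, those of $\xi$ give the indices of $\Psi^*$, and the coefficient in $\Lambda$ is placed where $f$ stands. We use the same notation for other orders of the three symbols. Let $\tau_Y$ and $\tau_X$ be the $R[\xi,y]$-algebra automorphisms of $\Lambda[\xi,y]$ that multiply each $\widehat C_t$ by $\widehat Y$ and by $\widehat X$, respectively. Applied letter by letter, \eqref{eq:migration} gives
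\[
f\Psi=\Psi\,\tau_Y(f),\qquad \Psi^*f=\tau_X(f)\,\Psi^* .
\]
So decorations can be moved past insertions in both directions, without changing the number of letters. Modulo $\K_{<\beta}$, the letters $\psi$ and $\psi^*$ anticommute by \eqref{eq:clifford}. Hence $\Theta$, and with it $\vartheta$, maps onto $\K_{\leq\beta}/\K_{<\beta}$.

The elements (a$'$) vanish in $D_p$, so $\Theta$ kills their multiples. For (b$'$), compute modulo $\K_{<\beta}$:
\[
\Psi f\Psi^*=\tau_Y^{-1}(f)\,\Psi\Psi^*\equiv\pm\tau_Y^{-1}(f)\,\Psi^*\Psi=\pm\Psi^*\,\tau_X^{-1}\tau_Y^{-1}(f)\,\Psi .
\]
The decoration now sits on the object $p+\alpha+\beta$. The automorphism $\tau_X^{-1}\tau_Y^{-1}$ takes the elements (b$'$) to the corresponding coefficients of $\widehat P/\widehat C_t$. These vanish in $D_{p+\alpha+\beta}$. So $\Theta$ sends all multiples of the elements (b$'$) into $\K_{<\beta}$.
\end{proof}

\begin{lemma}\label{lem:lower}
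If $f\in\Sigma$ has nonzero image in $D_{\alpha,\beta}(p+h)$, then $\Phi(\vartheta(f))\notin\Phi(\K_{<\beta})$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:separate}, choose $\gamma=(S,T,(A_t)_t)$ with $f(\gamma)\neq0$. Color the cycle of $\Gamma_i$ by the sets $A_t\cup S$, and that of $\Gamma_j$ by the sets $A_t\cup T$. These colorings agree on the legs.

Let $U\colon\Gamma_i\to\Gamma_p\to\Gamma_j$ be the undecorated foam made of $\alpha$ lowering insertions followed by $\beta$ raising insertions. A colored insertion removes one pigment from all edges of the cycle, or adds one to all of them. Since $S$ and $T$ are disjoint, the colorings of $U$ with the chosen boundary colors are obtained by removing the pigments of $S$ in some order and then adding those of $T$ in some order. For the same reason, a word with fewer than $\beta$ letters $\psi$ has no coloring with these boundary colors.

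Let $V$ be the mirror image of $U$, used to close foams from $\Gamma_i$ to $\Gamma_j$. Fix a coloring $\gamma_V$ of $V$ with the chosen boundary colors. Two different colorings of $V$ are distinguished by the decoration $e_1$ on some facet. By Lagrange interpolation, some $K$-linear combination of decorations of $V$ takes the value $1$ at $\gamma_V$ and $0$ at all other colorings. Closing with this combination and evaluating defines an $R$-linear map
\[
\varphi\colon\Hom(\Gamma_i,\Gamma_j)\to K .
\]
For a foam $G$, the value $\varphi(G)$ is the sum of those terms of \eqref{eq:evaluation} for $V\cup G$ whose coloring restricts to $\gamma_V$. Hence $\varphi\Phi(\K_{<\beta})=0$, and
\[
\varphi\Phi(\Theta(g))=\sum_{\sigma}\lambda_\sigma\,g(\gamma_\sigma),\qquad g\in\Lambda[\xi,y].
\]
Here $\sigma$ runs over the pairs of orderings of $S$ and $T$, and $\gamma_\sigma$ evaluates $\xi,y$ at these ordered sets and $\Lambda$ at $(A_t)_t$. Each $\lambda_\sigma$ is a signed product of powers of the $x_c-x_d$, so it is nonzero.

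Evaluations of polynomials in $\xi,y$ at distinct points are linearly independent. Thus $\varphi\Phi\Theta\neq0$, and so $\varphi\Phi\vartheta\neq0$ by Lemma \ref{lem:upper}. Every $f'\in\Sigma$ takes the same value $f'(\gamma)$ at all the $\gamma_\sigma$, which gives
\[
\varphi\Phi(\vartheta(f'))=f'(\gamma)\,\varphi\Phi(\vartheta(1)).
\]
It follows that $\varphi\Phi(\vartheta(1))\neq0$, and then that $\varphi\Phi(\vartheta(f))\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:presentation}]
By Lemma \ref{lem:lower}, the surjections of Lemma \ref{lem:upper} are isomorphisms. A nonzero element of $\K(i,j)$ lies in $\K_{\leq\beta}\setminus\K_{<\beta}$ for some $\beta$, and Lemma \ref{lem:lower} shows that its image under $\Phi$ is nonzero. So $\Phi$ is faithful. By Propositions \ref{prop:free} and \ref{prop:pairing}, the modules $\K(i,j)$ and $\Hom(\Gamma_i,\Gamma_j)$ are free of the same graded rank. Over a field, $\Phi$ is therefore bijective in each degree. Over $\Z$, its cokernel is finitely generated in each degree and vanishes modulo every prime, so it is zero. The spanning statement follows from Lemma \ref{lem:upper} and \eqref{eq:exterior}.
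\end{proof}

\begin{example}
For the hexagon with $N=3$, the algebra $\Hom(\Gamma_1,\Gamma_1)$ has two subquotients. The decorations $D_1$ have graded rank $(1+q^2)^6+q^8+q^{10}$. The other subquotient is $q^2\Bbbk[x_1,x_2,x_3]$, with $1$ corresponding to $\psi_0\psi_0^*$. The total rank is $66+6=72$, the number of edge $3$-colorings of the hexagonal prism.
\end{example}

\section{Indecomposability for arbitrary boundary sequences}\label{sec:indecomposable}

Throughout this section $\min h=0$, $w=\max h\leq N$, $l=N-w$ and $\delta^+=\max(\delta,0)$. Since $B\geq w$, we have $\delta^+\leq l$. We identify $\K$ with its image under $\Phi$.

\subsection{The objects $W_u$}

We first recall the idempotents of \cite[Section 6]{GLW} in the language of Clifford algebras. Let $\sum_v\zeta_vz^{-v}$ be the inverse of the series $\sum_v\eta_vz^{-v}$. For $0\leq s<\delta^+$ put
\[
\partial_s=\sum_{v=0}^{\delta-1-s}\zeta_v\,\psi^*_{\delta-1-s-v}.
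\]
The $\zeta_v$ commute with all generators, so the $\partial_s$ anticommute and square to zero. For $0\leq s,s'<\delta^+$, Equation \eqref{eq:clifford} gives
\[
\partial_s\psi_{s'}+\psi_{s'}\partial_s=\sum_{v\geq0}\zeta_v\eta_{s'-s-v},
\]
which is $1$ if $s=s'$ and $0$ otherwise. Hence the $\partial_s\psi_s$ are commuting idempotents of degree zero, with complements $\psi_s\partial_s$.

\begin{definition}
Let $e=\prod_{0\leq s<\delta^+}\partial_s\psi_s$, and let $W_u\in\Kar(\Foam)$ be the image of $e$ on $\Gamma_u$.
\end{definition}

For $\delta>0$ this is the idempotent $\mathfrak E_{u,\emptyset}$ of \cite[Definition 6.6]{GLW}. For $\delta\leq0$ we have $W_u=\Gamma_u$.

For $S=\{s_1<\dots<s_m\}\subseteq\{0,\dots,\delta^+-1\}$, write $\psi_S=\psi_{s_1}\cdots\psi_{s_m}$ and $\partial_S=\partial_{s_m}\cdots\partial_{s_1}$. Then
\begin{equation}\label{eq:units}
e\partial_S\psi_Se=e,\qquad
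\psi_Se\partial_S=\prod_{s\in S}\psi_s\partial_s\prod_{s\notin S}\partial_s\psi_s .
\end{equation}
The idempotents $\psi_Se\partial_S$ are thus orthogonal, and their sum is $1$. We have $e\psi_s=0$ and $\partial_se=0$ for $s<\delta^+$. The $\partial_s$ are related to $\psi^*_{\delta^+-1},\dots,\psi^*_0$ by a unitriangular matrix, so
\begin{equation}\label{eq:vacuum}
e\psi_s=0,\qquad\psi_s^*e=0\qquad(0\leq s<\delta^+).
\end{equation}

The next lemma provides the nonzero morphisms of lowest degree.

\begin{lemma}\label{lem:nonzero}
If $0\leq u\leq u+m\leq l-\delta^+$, then the morphism
\[
e\,\psi_{\delta^+}\psi_{\delta^++1}\cdots\psi_{\delta^++m-1}\,e\colon W_u\to W_{u+m}
\]
is nonzero.
\end{lemma}

\begin{proof}
We construct a representation of $\K$. Let $\mathcal V$ be the exterior algebra over $K$ on generators $\omega_c$, $w<c\leq N$, with its monomial basis $(\omega_I)$. Assign its component of degree $i$ to the object $i$. Let $C_t(z)$ act on $\omega_I$ by the scalar $\prod_{c\in I\cup\{1,\dots,h_t\}}(z-x_c)$. This defines an action of $D_i$. Then $L(z)$ acts by a polynomial independent of $I$. This polynomial vanishes at $x_1,\dots,x_w$, because $h$ descends through every level between $w$ and $0$. Let $\iota_c$ be the contraction dual to $\omega_c$, and put
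\[
\psi_s=f_s\wedge-,\qquad f_s=\sum_{c>w}x_c^s\omega_c,\qquad
\psi_s^*=\sum_{c>w}x_c^s\frac{L(x_c)}{P'(x_c)}\,\iota_c .
\]
Adding $c$ to $I$ multiplies the scalar of $C_t(z)$ by $z-x_c$, which gives \eqref{eq:migration}. The relations \eqref{eq:exterior} are clear, and \eqref{eq:clifford} is \eqref{eq:residue}. By Theorem \ref{thm:presentation}, it suffices to show that our morphism acts nontrivially on $\mathcal V$.

By the Vandermonde determinant, $f_0,\dots,f_{l-1}$ is a basis of the span of the $\omega_c$. By \eqref{eq:units} and \eqref{eq:vacuum}, the kernel of $e$ on $\mathcal V$ is the ideal generated by the $f_s$ with $s<\delta^+$. This identifies $e\mathcal V$ with the exterior algebra on $f_{\delta^+},\dots,f_{l-1}$. Our morphism acts on it as multiplication by $f_{\delta^+}\wedge\dots\wedge f_{\delta^++m-1}$. This map is nonzero in degree $u$, since $u+m\leq l-\delta^+$.
\end{proof}

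\subsection{Proof of the main theorem}

\begin{proof}[Proof of (1)]
By \eqref{eq:units}, the image of $\psi_Se\partial_S$ on $\Gamma_i$ is $W_{i-|S|}$, shifted by the degree of $\psi_S$. The quantum binomial theorem gives $\sum_{|S|=m}q^{\deg\psi_S}=\qb{\delta^+}{m}$. Taking $S=\{0,\dots,\delta^+-1\}$ in \eqref{eq:units} shows that the identity of $W_u$ factors through $\Gamma_{u+\delta^+}$. Hence $W_u=0$ unless $0\leq u\leq l-\delta^+$.
\end{proof}

\begin{proof}[Proof of (2)]
The relations of $\K$ are preserved by the degree preserving anti-involution $*$ that fixes the decorations and exchanges $\psi_s$ with $\psi_s^*$. By \eqref{eq:units}, $1-e$ is a sum of words that end in some $\psi_s^*$ with $s<\delta^+$. So $e(1-e^*)=0$ by \eqref{eq:vacuum}. Thus $e=ee^*$, and therefore $e=e^*$. It follows that $\Hom(W_u,W_v)\cong\Hom(W_v,W_u)$, and we may assume that $m=v-u\geq0$.

By Theorem \ref{thm:presentation}, $\Hom(W_u,W_v)$ is spanned over $\Bbbk$ by the morphisms
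\[
e\,\psi_{s_1}\cdots\psi_{s_\beta}\;g\;\psi^*_{s'_1}\cdots\psi^*_{s'_\alpha}\,e
\]
with increasing indices, $\beta=\alpha+m$, and $g$ homogeneous. By \eqref{eq:exterior} and \eqref{eq:vacuum}, such a morphism is zero unless all indices are at least $\delta^+$. Now
\[
\sum_{s=\delta^+}^{\delta^++\beta-1}(2s+1-\delta)=\beta(\beta+|\delta|).
\]
So a nonzero morphism of this form has degree at least
\[
\alpha(\alpha+|\delta|)+\beta(\beta+|\delta|)+\deg g\ \geq\ m(m+|\delta|).
\]
Equality forces $\alpha=0$, $g\in\Bbbk$ and $(s_1,\dots,s_m)=(\delta^+,\dots,\delta^++m-1)$. The component of degree $m(m+|\delta|)$ is therefore spanned by the morphism of Lemma \ref{lem:nonzero}. It is nonzero, and torsion free by Theorem \ref{thm:RW}, so it is free of rank one.

In particular the degree zero endomorphisms of $W_u$ are the scalars, so $W_u$ is indecomposable. An isomorphism between $W_u$ and a shift of $W_v$ gives nonzero morphisms in both directions whose degrees add up to zero. This forces $u=v$.
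\end{proof}

\begin{proof}[Proof of (3)]
If $B\geq N$, then $\Gamma_i=W_i$. If $B<N$, parts (1) and (2) write $\Gamma_i$ as a direct sum of
\[
\sum_{m=\max(0,\,i-l+\delta)}^{\min(i,\,\delta)}\binom{\delta}{m}
\]
indecomposable objects. This number is $1$ exactly when the range of summation is $\{0\}$ or $\{\delta\}$, that is, when $i=0$ or $i=l$.
\end{proof}

\begin{example}
For the hexagon with $N\geq3$ there are three objects. The objects $W_0$ and $W_2$ are the outer ones, and $W_1$ categorifies the $6$-valent vertex of \cite{GKWZ}, with $\Gamma_1\cong W_1\oplus[N-3]W_0$. Morphisms $W_0\to W_1$ and $W_1\to W_2$ start in degree $N-2$, and morphisms $W_0\to W_2$ start in degree $2N-2$.
\end{example}

\begin{remark}
The $\psi_Se\partial_S$ are the idempotents $\mathfrak E_{i,S}$ of \cite{GLW}, up to the reindexing $s\mapsto\delta-1-s$. So every nonzero $\mathfrak E_{i,S}$ is primitive. Two of them on $\Gamma_i$ have images isomorphic up to shift exactly when their sets have the same size. The assertion in the introduction of \cite{GLW} that the summands agree up to shift should accordingly be read with $|S|$ fixed, as in their Theorem 6.13.
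\end{remark}

\subsection{Trees of polygons}

Given webs $G$ and $H$ in disjoint discs, let $G\vee H$ be obtained by joining one boundary point of $G$ to a matching boundary point of $H$. Gluing foams in the same way extends $\vee$ to a bilinear functor on the Karoubi completions. A \emph{tree of polygons} is a web obtained from Kekul\'e webs $\Gamma_{i_1}(h^1),\dots,\Gamma_{i_m}(h^m)$ by $m-1$ such joins. A trivalent vertex is the Kekul\'e web $\Gamma_0(0,a,a+b)$ or $\Gamma_0(0,a+b,b)$, so the polygons may be connected by arbitrary trees.

\begin{corollary}
Write $\delta_\nu^+$ and $l_\nu$ for the parameters of $h^\nu$. A tree of polygons is isomorphic to
\[
\bigoplus_{u_1,\dots,u_m}\ \prod_{\nu=1}^m\qb{\delta^+_\nu}{i_\nu-u_\nu}\ W_{u_1}\vee\dots\vee W_{u_m},
\qquad 0\leq u_\nu\leq l_\nu-\delta^+_\nu .
\]
The objects $W_{u_1}\vee\dots\vee W_{u_m}$ are indecomposable, and no two of them are isomorphic up to a grading shift.
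\end{corollary}

\begin{proof}
The decomposition follows from part (1) by bilinearity. Suppose that a join is made along an edge labeled $a$. Then $\overline{G\vee H}\,(G'\vee H')$ is the connected sum of $\overline GG'$ and $\overline HH'$ along such an edge. Endomorphisms of an edge are scalars, so its evaluation is $\langle\overline GG'\rangle\langle\overline HH'\rangle/\qb Na$. By Theorem \ref{thm:RW},
\[
\grk\Hom(G\vee H,G'\vee H')=\frac{\grk\Hom(G,G')\,\grk\Hom(H,H')}{q^{a(N-a)}\qb Na}.
\]
Both sides are additive in each argument and compatible with shifts. So the formula holds for all objects whose classes in the split Grothendieck group are $\Z[q,q^{-1}]$-linear combinations of webs. The $W_u$ have this property, because (1) is unitriangular, and hence so do their joins. The denominator lies in $1+q\Z[q]$. By part (2) and induction on $m$, the graded rank of $\Hom$ between two of our objects lies in $1+q\Z[q]$ if their indices agree, and in $q\Z[q]$ otherwise. The conclusion follows as in the proof of (2).
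\end{proof}

\begin{thebibliography}{GKWZ}

\bibitem[CKM]{CKM} S.~Cautis, J.~Kamnitzer and S.~Morrison, \emph{Webs and quantum skew Howe duality}, Math. Ann. \textbf{360} (2014), 351--390.

\bibitem[GKWZ]{GKWZ} J.~Grlj, M.~Khovanov, H.~Wu and M.~Zhang, \emph{$6$-valent vertex in the $\GL_N$ web category and its categorification}, arXiv:2608.21566.

\bibitem[GLW]{GLW} J.~Grlj, Z.~Lei and E.~Wagner, \emph{Two categorifications of the Kekul\'e relations}, arXiv:2611.20184.

\bibitem[JLZ]{JLZ} Q.~Jiang, W.-P.~Li and Y.~Zhao, \emph{Instantons on the blown-up surface and the affine vertex algebra}, arXiv:2511.18959.

\bibitem[JZ]{JZ} Q.~Jiang and S.~Zong, \emph{Flag correspondences between derived Grassmannians: Clifford relations and flops}, arXiv:2611.38859.

\bibitem[KLMS]{KLMS} M.~Khovanov, A.~Lauda, M.~Mackaay and M.~Sto\v si\'c, \emph{Extended graphical calculus for categorified quantum $\mathfrak{sl}(2)$}, Mem. Amer. Math. Soc. \textbf{219} (2012).

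\bibitem[Lau]{Lau} A.~Lauda, \emph{Categorified quantum $\mathfrak{sl}(2)$ and equivariant cohomology of iterated flag varieties}, Algebr. Represent. Theory \textbf{14} (2011).

\bibitem[Mor]{Mor} S.~Morrison, \emph{A diagrammatic category for the representation theory of $U_q(\mathfrak{sl}_n)$}, Ph.D. thesis, University of California, Berkeley, 2007, arXiv:0704.1503.

\bibitem[QR]{QR} H.~Queffelec and D.~Rose, \emph{Sutured annular Khovanov--Rozansky homology}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem[Ras]{Ras} J.~Rasmussen, \emph{Some differentials on Khovanov--Rozansky homology}, Geom. Topol. \textbf{19} (2015).

\bibitem[Rob]{Rob} L.-H.~Robert, \emph{A large family of indecomposable projective modules for the Khovanov--Kuperberg algebra of $\mathfrak{sl}_3$-webs}, J. Knot Theory Ramifications \textbf{22} (2013).

\bibitem[RW]{RW} L.-H.~Robert and E.~Wagner, \emph{A closed formula for the evaluation of foams}, Quantum Topol. \textbf{11} (2020), 411--487, arXiv:1702.04140.

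\bibitem[Wu]{Wu} Hao Wu, \emph{On the Kauffman--Vogel and the Murakami--Ohtsuki--Yamada graph polynomials}, J. Knot Theory Ramifications \textbf{21} (2012), arXiv:1107.5333.

\end{thebibliography}

\end{document}
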